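\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathcal D}
\newcommand{\Rep}{\mathcal R}
\newcommand{\Pg}{\mathcal P_g(n)}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\id}{id}

\newtheorem{statement}{}[subsection]
\theoremstyle{definition}
\newtheorem{definition}[statement]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[statement]{Theorem}
\newtheorem{proposition}[statement]{Proposition}
\newtheorem{lemma}[statement]{Lemma}
\newtheorem{theoremx}{Theorem}
\theoremstyle{remark}
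\newtheorem{remark}[statement]{Remark}

\title{Holonomy Charts for Moduli Spaces of\\ Marked Branched Projective Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Billon's theorem on the space $\Pg$ of marked branched projective structures of genus $g$ with $n$ branch points.
The theorem makes $\Pg$ an analytic space with a universal family and, for $g\ge 2$, gives its dimension and its singular points and shows that holonomy is a submersion.
We deduce all of this from one chart: the space of developing maps is locally the product of the representation variety and a vector space, which is $\C^n$ when $g\ge 2$.
No Schwarzian derivative or sheaf cohomology is needed.
\end{abstract}

\section*{Introduction}

\subsection*{Definition and Examples}

A projective structure models a surface on the Riemann sphere and its group $G=\PSL(2,\C)$ of M\"obius transformations.
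Mandelbaum \cite{Man} enlarged this classical notion by allowing the charts to have critical points.

\begin{definition*}
A \emph{branched projective structure} on a compact Riemann surface is a maximal atlas of nonconstant holomorphic maps to $\CP^1$, any two of which differ locally by postcomposition with an element of $G$.
Its \emph{branch points} are the critical points of the charts. Their number, with multiplicities, is its \emph{degree}.
\end{definition*}

\paragraph*{Hyperbolic metrics}
In genus $g\ge2$, a smooth hyperbolic metric gives a structure of degree $0$.
Gluing the opposite sides of a regular hyperbolic $4g$-gon with angles $\pi/g$ gives one of degree $1$.

\paragraph*{Bubbling}
Slit a surface along a short arc in an injective chart, slit $\CP^1$ along the image of the arc, and glue the two crosswise \cite{GKM}.
The genus is unchanged and the degree increases by $2$. Hence every degree occurs when $g\ge2$.

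\subsection*{Main Result}

Let $S$ be a closed connected oriented surface of genus $g$, with fundamental group $\Gamma$, and let $\Rep=\Hom(\Gamma,G)$.
Let $\Pg$ be the set of isomorphism classes of marked branched projective structures of genus $g$ and degree $n$ (markings are recalled in subsection \ref{sub_curves}).
A chart of such a structure continues to a \emph{developing map} on the universal cover, which is equivariant under a \emph{holonomy representation} $\rho\in\Rep$.
This defines $\Hol:\Pg\to\Rep/G$.

For $n=0$ and $g\ge2$, this map is a local biholomorphism \cite{Hej,Hub}.
For any $n$, its fibers over nonelementary representations are complex manifolds, by Calsamiglia, Deroin and Francaviglia \cite[Appendix]{CDF}.
The whole space was described by Billon \cite{Bil}, whose theorem we reprove.

\begin{theoremx}[Billon]\label{thm_main}
For all $g,n\ge0$, the set $\Pg$ is an analytic space, and the base of a universal family.
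If $g\ge2$, it has pure dimension $6g-6+n$, and:
\begin{itemize}
\item[(i)] its singular points are exactly the structures whose holonomy group is abelian and has a fixed point in $\CP^1$;
\item[(ii)] on the structures with nonelementary holonomy, $\Hol$ is a holomorphic submersion.
\end{itemize}
\end{theoremx}

Here \emph{nonelementary} means without finite orbit in $\mathbb H^3\cup\CP^1$.
The precise statements are theorems \ref{thm_moduli}, \ref{thm_singular} and \ref{thm_holonomy}. The last one shows that the differential of holonomy is onto at every smooth point.

Billon reaches $\Pg$ from Teichm\"uller space through three further moduli spaces: those of divisors, of branching classes and of restricted structures.
He obtains it as the zero set of a cohomological obstruction, and studies it by a Kodaira--Spencer computation on each of these spaces.
We work over $\Rep$ instead, where no obstruction appears.
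Let $\D$ be the space of developing maps of genus $g$ and degree $n$. Put $e=3,1,0$ according as $g=0$, $g=1$, $g\ge2$.

\begin{theoremx}\label{thm_product}
The space $\D$ is a holomorphic principal $G$-bundle over $\Pg$.
It is locally isomorphic to $\Rep\times\C^{n+e}$, by charts whose first component is the holonomy representation.
\end{theoremx}

These charts define the analytic structure, and they reduce the rest of theorem \ref{thm_main} to a rank computation on $\Rep$.
Their other coordinates record the fact that a function close to $z^{m+1}$ is a polynomial $w^{m+1}+a_{m-1}w^{m-1}+\dots+a_0$ in a unique coordinate $w$ close to $z$.

The ingredients are known.
The closest earlier work is \cite[Appendix]{CDF}, which builds charts from Hurwitz spaces of discs around the branch points, for one fixed nonelementary holonomy.
Varying the holonomy is the Ehresmann--Thurston principle \cite{Gol88,BG}, whose usual proof we follow. Le Fils \cite[Proposition 1.6]{LeF} proves its openness part for structures with prescribed branching orders.
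Polynomial normal forms go back to Levinson \cite{Lev}, and our proof is in the style of the Banach algebra proofs of Weierstrass preparation.
What we add is that these ideas give a single chart, valid at every holonomy and across collisions of branch points, from which the universal property follows formally.
We do not address the results of \cite{Bil} on branching classes themselves, which are not part of theorem \ref{thm_main}.

\subsection*{Structure of the Paper}

Section \ref{sec_dev} defines $\D$ and puts developing maps in normal form near a point.
Section \ref{sec_families} constructs the chart, and then the universal family.
Section \ref{sec_sing} treats dimension, singularities and holonomy for $g\ge2$.

\subsection*{Notations}

All analytic spaces are reduced, as are the bases of families in \cite{Bil}. This applies in particular to $\Rep\subset G^{2g}$.
We write $\Delta_r=\{z\in\C:|z|<r\}$.
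The group $\Gamma$ acts on the universal cover $\widetilde S$, and $G$ acts on its Lie algebra $\mathfrak g$ by the adjoint action.

\section{Developing Maps}\label{sec_dev}

\subsection{Marked Curves}\label{sub_curves}

A \emph{marking} of a Riemann surface $X$ of genus $g$ consists of $e$ distinct ordered points of $X$ and a homotopy class (equivalently, an isotopy class) of orientation-preserving homeomorphisms $S\to X$.
A \emph{family of curves} over an analytic space $T$ is a proper holomorphic map $\mathcal X\to T$ that is isomorphic, locally on $\mathcal X$, to the projection $T\times\Delta_1\to T$.
It is \emph{marked} if its fibers are marked, with the points varying holomorphically and the homotopy class locally constant.
Like \cite{Bil}, we start from the universal Teichm\"uller curve.

\begin{theorem}[\cite{Gro}, {\cite[Chapter XV]{ACG}}]\label{thm_teich}
A marked Riemann surface has no nontrivial automorphism.
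There is a marked family $\mathcal X_g\to\mathcal T_g$ over a contractible complex manifold such that every marked family of genus $g$ is isomorphic to its pullback by a unique holomorphic map.
\end{theorem}

Fix a topological trivialization $\mathcal X_g=\mathcal T_g\times S$ in which the markings are given by $\id_S$ and $e$ constant points.
Each $\tau\in\mathcal T_g$ then makes $S$ and $\widetilde S$ into Riemann surfaces $X_\tau$ and $\widetilde X_\tau$.
The covering $\widetilde{\mathcal X}_g=\mathcal T_g\times\widetilde S$ of $\mathcal X_g$ is a complex manifold.

\subsection{The Space of Developing Maps}\label{sub_dev}

Let $\D$ be the set of pairs $d=(\tau,f)$, where $f:\widetilde X_\tau\to\CP^1$ is a nonconstant holomorphic map such that
\[
f\circ\gamma=\rho(\gamma)\circ f\qquad(\gamma\in\Gamma)
\]
for some $\rho=\hol(d)\in\Rep$, and $f$ has $n$ critical points modulo $\Gamma$, counted with multiplicity.
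Convergence of $\tau$ and locally uniform convergence of $f$ make $\D$ a separable metrizable space.
The group $G$ acts by postcomposition. Since marked curves have no automorphisms, $\Pg=G\backslash\D$.
We give $\Pg$ the quotient topology, so that the projection $\Pi:\D\to\Pg$ is open.

\begin{definition}\label{def_family}
Let $T$ be an analytic space.
A map $T\to\D$, $t\mapsto(\tau_t,f_t)$, is a \emph{family} if $t\mapsto\tau_t$ is holomorphic and $(t,x)\mapsto f_t(x)$ is holomorphic on the pullback $T\times\widetilde S$ of $\widetilde{\mathcal X}_g$.
A map $T\to\Pg$ is a \emph{family} if, locally on $T$, it lifts to a family in $\D$.
\end{definition}

Families are continuous. Being a family is a local property on $T$, preserved by precomposition with holomorphic maps.
A map defined on an open set $U\subset\D$ is \emph{holomorphic along families} if its composite with every family $T\to U$ is holomorphic.

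For example, choose holomorphic sections $s_1,s_2,s_3$ of $\widetilde{\mathcal X}_g$ over an open subset of $\mathcal T_g$.
Let $W\subset\D$ be the $G$-invariant open set where the three points $f(s_i(\tau))$ are defined and distinct. Such sets cover $\D$.
For $d\in W$, let $\theta(d)\in G$ send $0,1,\infty$ to these three points.
The map
\begin{equation}\label{eq_frame}
\theta:W\to G
\end{equation}
is $G$-equivariant, continuous and holomorphic along families.
Since $\rho(\gamma)=\theta(\tau,f\circ\gamma)\,\theta(\tau,f)^{-1}$, the map $\hol:\D\to\Rep$ is also continuous and holomorphic along families.

In \cite{Bil}, a family of marked branched projective structures is a marked family of curves with a \emph{relative atlas}.
This means holomorphic maps to $\CP^1$, defined on an open cover of the total space, that restrict to a branched projective atlas of degree $n$ on each fiber.
Two relative atlases are equivalent if they give the same structure on each fiber.
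(The relative divisor and branching class recorded in \cite{Bil} are determined by the atlas.)

\begin{lemma}\label{lem_atlas}
Isomorphism classes of such objects over $T$ correspond bijectively to families $T\to\Pg$.
\end{lemma}

\begin{proof}
By theorem \ref{thm_teich}, such an object is determined by the map $T\to\Pg$ that it defines.
Every family $T\to\Pg$ arises in this way, because its local lifts provide a relative atlas.
Conversely, take a relative atlas on a pullback $T\times S$ of $\mathcal X_g$.
After shrinking $T$, cover $S$ by finitely many discs $V_i$ with connected intersections, such that each $T\times V_i$ carries a chart $F_i$.
Then $F_i(t,\cdot)=M_{ij}(t)\circ F_j(t,\cdot)$ with $M_{ij}(t)\in G$. Evaluating along three local sections, as above, shows that $M_{ij}$ is holomorphic.
Continue $F_1(t,\cdot)$ analytically to $\widetilde S$ from a fixed lift of $V_1$.
On each lifted disc, the result is some $F_i$ composed with a fixed word in the $M_{jk}(t)$. It is therefore a family in $\D$.
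\end{proof}

\subsection{Normal Coordinates}\label{sub_normal}

Let $\mathcal H$ be the Banach algebra of bounded holomorphic functions on $\Delta_1$.
For $m\ge0$ and $a\in\C^m$, put
\[
P_a(w)=w^{m+1}+a_{m-1}w^{m-1}+\dots+a_0 .
\]
Thus $P_a(w)=w$ when $m=0$.

\begin{lemma}\label{lem_normal}
The map $\C^m\times\mathcal H\to\mathcal H$, $(a,w)\mapsto P_a\circ w$, is a biholomorphism from a neighborhood of $(0,z)$ onto a neighborhood of $z^{m+1}$.
\end{lemma}

\begin{proof}
The map is polynomial, and its differential at $(0,z)$ is
\[
(\dot a,\dot w)\longmapsto \dot a_0+\dots+\dot a_{m-1}z^{m-1}+(m+1)z^m\dot w .
\]
This is bijective by Taylor's formula. The inverse function theorem in complex Banach spaces applies.
\end{proof}

Fix $d_0=(\tau_0,f_0)\in\D$ and a point $x\in\widetilde S$ where $df_0$ vanishes to order $m\ge0$.
Choose $M\in G$ and a coordinate $z$ of $\widetilde X_{\tau_0}$ centered at $x$ such that $M\circ f_0=z^{m+1}$.
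Extend $z$ holomorphically near $(\tau_0,x)$ in $\widetilde{\mathcal X}_g$. If $x$ lies over a marked point, make the extension vanish on the holomorphic section $\mathcal T_g\times\{x\}$.
Then $(\tau,z)$ is a local chart of $\widetilde{\mathcal X}_g$, whose inverse we write $(\tau,z)\mapsto(\tau,\iota_\tau(z))$.
Replacing $z$ and $M$ by $\lambda z$ and $\lambda^{m+1}M$ with $\lambda$ large, we may assume that $\iota_\tau$ is defined on $\Delta_3$ for $\tau$ near $\tau_0$, and that $\iota_{\tau_0}(\Delta_3)$ is as small as we wish.

For $d=(\tau,f)$ near $d_0$, the function $M\circ f\circ\iota_\tau$ is uniformly close to $z^{m+1}$ on $\Delta_2$.
Lemma \ref{lem_normal} gives a unique pair $(a(d),w_d)$ near $(0,z)$ with
\begin{equation}\label{eq_normal}
M\circ f\circ\iota_\tau=P_{a(d)}\circ w_d\quad\text{on }\Delta_1 .
\end{equation}
We call $\zeta_d=w_d\circ\iota_\tau^{-1}$ the \emph{normal coordinate} of $d$ at $x$. It satisfies $M\circ f=P_{a(d)}\circ\zeta_d$.

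\begin{proposition}\label{prop_normal}
On a neighborhood of $d_0$, the following hold.
\begin{itemize}
\item[(i)] The functions $a(d)$ and $w_d(0)$ are continuous and holomorphic along families.
\item[(ii)] The map $\zeta_d$ is a holomorphic coordinate of $\widetilde X_\tau$ on a fixed neighborhood of $x$, and its inverse is defined on a fixed neighborhood of $0$. They converge uniformly to $\zeta_{d_0}$ and $\zeta_{d_0}^{-1}$ as $d\to d_0$.
\end{itemize}
\end{proposition}

\begin{proof}
The left side of \eqref{eq_normal} is continuous in $d$, with values in $\mathcal H$.
Along a family it is a holomorphic function on $T\times\Delta_2$.
Locally $T$ is a closed analytic subset of a polydisc $Q$, and this function extends to $Q\times\Delta_2$ by Cartan's extension theorem.
So it is the restriction of a holomorphic map $Q\to\mathcal H$, and (i) follows from lemma \ref{lem_normal}.
As $d\to d_0$, we have $w_d\to z$ uniformly. By Cauchy's estimates and Rouch\'e's theorem, $w_d$ is eventually injective on $\Delta_{1/2}$, with an inverse that is defined on $\Delta_{1/4}$ and tends to the identity. This gives (ii).
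\end{proof}

\section{The Universal Family of Branched Projective Structures}\label{sec_families}

Call a homeomorphism $c:U\to B$, from an open subset of $\D$ or of $\Pg$ onto an analytic space, a \emph{universal chart} if, for every map $\varphi$ from an analytic space to $U$,
\[
\varphi\text{ is a family}\iff c\circ\varphi\text{ is holomorphic}.
\]
Two universal charts $c,c'$ are automatically compatible: $c^{-1}$ is a family, so $c'\circ c^{-1}$ is holomorphic.
A cover by universal charts therefore defines an analytic structure for which the holomorphic maps are exactly the families.

\subsection{The Holonomy Chart}

Fix $d_0=(\tau_0,f_0)\in\D$, with holonomy $\rho_0$.
Choose one lift $x_1,\dots,x_r\in\widetilde S$ of each point of $S$ that is marked or branched, listing the $e$ marked points first.
Let $m_i\ge0$ be the order of $df_0$ at $x_i$, so that $\sum m_i=n$.
Apply subsection \ref{sub_normal} at each $x_i$, and denote the resulting objects by $M_i$, $\iota^i_\tau$, $a^i(d)$ and $w^i_d$.
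Put $D_i(s)=\iota^i_{\tau_0}(\Delta_s)$. We take these discs so small that all the $\gamma D_i(3)$ are pairwise disjoint.
For $d$ near $d_0$, define
\[
c(d)=\bigl(\hol(d);\ a^1(d),\dots,a^r(d);\ w^1_d(0),\dots,w^e_d(0)\bigr)\in\Rep\times\C^n\times\C^e .
\]
The last $e$ entries are the normal coordinates of the marked points; they are absent if $g\ge2$.
By subsection \ref{sub_dev} and proposition \ref{prop_normal}, the map $c$ is continuous and holomorphic along families.
Put $t_0=c(d_0)=(\rho_0,0,0)$.

\begin{proposition}\label{prop_chart}
The map $c$ is a universal chart from a neighborhood of $d_0$ onto a neighborhood of $t_0$.
\end{proposition}

This follows from two lemmas, which are proved in the next two subsections.

\begin{lemma}\label{lem_unique}
The map $c$ is injective on an open neighborhood $U_0$ of $d_0$.
\end{lemma}

\begin{lemma}\label{lem_exist}
There are an open neighborhood $B$ of $t_0$ and a family $\sigma:B\to\D$ with $\sigma(t_0)=d_0$ and $c\circ\sigma=\id_B$.
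\end{lemma}

\begin{proof}[Proof of proposition \ref{prop_chart}]
Shrink $B$ so that $\sigma(B)\subset U_0$, and let $U=U_0\cap c^{-1}(B)$.
Then $c:U\to B$ is a homeomorphism with inverse $\sigma$.
If $\varphi:T\to U$ is a family, then $c\circ\varphi$ is holomorphic.
If $c\circ\varphi$ is holomorphic, then $\varphi=\sigma\circ(c\circ\varphi)$ is a family.
\end{proof}

\subsection{Uniqueness of Deformations}

\begin{proof}[Proof of lemma \ref{lem_unique}]
Let $d_k=(\tau_k,f_k)$ and $d'_k=(\tau'_k,f'_k)$ tend to $d_0$, with $c(d_k)=c(d'_k)$.
It suffices to show that $d_k=d'_k$ for large $k$.

Let $x$ be one of the $x_i$, or any other point where $df_0\ne0$.
Using normal coordinates at $x$, set $\phi^x_k=\zeta_{d'_k}^{-1}\circ\zeta_{d_k}$.
For large $k$, these maps are defined on a fixed neighborhood of $x$ and are holomorphic from $\widetilde X_{\tau_k}$ to $\widetilde X_{\tau'_k}$. They satisfy
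\begin{equation}\label{eq_phi}
\phi^x_k\to\id\ \text{ uniformly},\qquad f'_k\circ\phi^x_k=f_k .
\end{equation}
Indeed $P_{a(d_k)}=P_{a(d'_k)}$: at the $x_i$ this is assumed, and elsewhere $m=0$.
Since $f_k$ and $f'_k$ have the same holonomy, the maps $\gamma\phi^x_k\gamma^{-1}$ satisfy \eqref{eq_phi} near $\gamma x$.

A point where $df_0\neq0$ has a fixed neighborhood on which $f'_k$ is injective for large $k$.
So two sequences satisfying \eqref{eq_phi} eventually agree near such a point, and hence on any compact set of such points in their common domain.

Cover $S$ by the interiors of finitely many closed discs, each the injective image of a disc in the domain of some sequence $\phi^x_k$.
Start with disjoint discs around the $x_i$, and let the other discs avoid the branched and marked points.
The overlaps are then compact and contain no branch point.
So, for large $k$, the $\phi^x_k$ descend and glue to a holomorphic map $\phi_k:X_{\tau_k}\to X_{\tau'_k}$, and $\phi_k\to\id_S$ uniformly.

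For large $k$, the map $\phi_k$ is homotopic to the identity, so it has degree one and is biholomorphic.
It fixes the marked points, because their normal coordinates for $d_k$ and $d'_k$ agree.
By theorem \ref{thm_teich}, $\tau_k=\tau'_k$ and $\phi_k=\id_S$.
The local lifts $\phi^x_k$ are close to the identity, hence equal to it.
Thus $f_k=f'_k$ on an open set, and so everywhere.
\end{proof}

\subsection{Existence of Deformations}

\begin{proof}[Proof of lemma \ref{lem_exist}]
For $t=(\rho,a,b)$ near $t_0$, we write down a smooth $\rho$-equivariant map, and then choose the complex structure that makes it holomorphic.
Smoothness refers to $\widetilde X_{\tau_0}$, and $z_i=(\iota^i_{\tau_0})^{-1}$ is the coordinate on $D_i(3)$.

\emph{Moving the branch points.}
Let $\psi$ be a smooth function with compact support in $\Delta_3$, equal to $1$ on $\Delta_2$.
Let $f_a$ be the $\rho_0$-equivariant map that equals $f_0$ outside the discs $\gamma D_i(3)$ and is given on $D_i(3)$ by
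\[
M_i\circ f_a=z_i^{m_i+1}+\psi(z_i)\sum_{k<m_i}a^i_k\,z_i^k .
\]

\emph{Moving the holonomy.}
Choose a smooth compactly supported function $\chi\ge0$ on $\widetilde S$, equal to $1$ on each $D_i(2)$, with $\sum_\gamma\chi\circ\gamma^{-1}=1$.
It is obtained by lifting each term of a suitable partition of unity on $S$ to one sheet.
The algebraic set $\Rep$ is locally contractible, so $\rho_0$ has a simply connected open neighborhood.
On it, let $u_\gamma(\rho)\in\SL(2,\C)$ be the continuous lift of $\rho(\gamma)\rho_0(\gamma)^{-1}$ with $u_\gamma(\rho_0)=I$.
By uniqueness of lifts, $u_{\delta\gamma}=u_\delta\,\rho_0(\delta)\,u_\gamma\,\rho_0(\delta)^{-1}$. Hence the matrix
\[
A_\rho(x)=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}x)\,u_\gamma(\rho)
\qquad\text{satisfies}\qquad
A_\rho(\delta x)=u_\delta(\rho)\,\rho_0(\delta)\,A_\rho(x)\,\rho_0(\delta)^{-1}.
\]
Its determinant is $\Gamma$-invariant and $A_{\rho_0}=I$, so it is everywhere invertible for $\rho$ near $\rho_0$.
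Letting it act on $\CP^1$, put
\[
F_t(x)=A_\rho(x)\cdot f_a(x).
\]
This map is $\rho$-equivariant, and $F_{t_0}=f_0$. It is continuous in $(t,x)$, together with its derivatives in $x$.
Since $A_\rho=I$ on $D_i(2)$, we have
\begin{equation}\label{eq_model}
M_i\circ F_t=P_{a^i}(z_i)\quad\text{on }D_i(2).
\end{equation}

\emph{The complex structure.}
As $S$ is compact, for $t$ in a small neighborhood $B$ of $t_0$, the map $F_t$ is an orientation-preserving local diffeomorphism outside the discs $\gamma D_i(1)$.
We may also assume that the $m_i$ critical points of $P_{a^i}$ lie in $\Delta_1$.
Give $B\times\widetilde S$ the following charts:
\begin{itemize}
\item outside the closures of the $\gamma D_i(1)$, the local homeomorphism $(t,x)\mapsto(t,F_t(x))$ to $B\times\CP^1$;
\item on $B\times\gamma D_i(2)$, the map $(t,x)\mapsto(t,z_i(\gamma^{-1}x))$.
\end{itemize}
By \eqref{eq_model}, the nontrivial transition maps are $(t,z)\mapsto\bigl(t,\rho(\gamma)M_i^{-1}(P_{a^i}(z))\bigr)$ for $1<|z|<2$.
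They are holomorphic with nonzero derivative in $z$, hence locally biholomorphic.
For the resulting analytic structure, $(t,x)\mapsto F_t(x)$ is holomorphic and $\Gamma$ acts holomorphically.
Thus $B\times S\to B$ is a family of curves, and each $F_t$ has $n$ critical points modulo $\Gamma$.
Mark this family by $\id_S$ and the sections $z_i=b_i$, $i\le e$. Its fiber over $t_0$ is $X_{\tau_0}$.

\emph{The family $\sigma$.}
By theorem \ref{thm_teich}, there are a holomorphic map $\tau:B\to\mathcal T_g$ and a marked isomorphism $(t,x)\mapsto(t,h_t(x))$ from $\tau^*\mathcal X_g$ onto our family. Moreover $\tau(t_0)=\tau_0$ and $h_{t_0}=\id_S$.
After shrinking $B$, the map $h_t$ has a lift $\tilde h_t$ close to the identity, and this lift commutes with $\Gamma$.
Then $\sigma(t)=(\tau(t),F_t\circ\tilde h_t)$ is a family with $\sigma(t_0)=d_0$ and $\hol(\sigma(t))=\rho$.
For $t$ near $t_0$, equation \eqref{eq_model} gives, on $\Delta_1$,
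\[
M_i\circ(F_t\circ\tilde h_t)\circ\iota^i_{\tau(t)}=P_{a^i}\circ w,
\qquad\text{where } w=z_i\circ\tilde h_t\circ\iota^i_{\tau(t)} .
\]
The function $w$ is holomorphic and uniformly close to $z$, and $w(0)=b_i$ if $i\le e$.
Uniqueness in \eqref{eq_normal} gives $c(\sigma(t))=t$.
\end{proof}

\subsection{The Moduli Space}

By proposition \ref{prop_chart}, $\D$ is an analytic space, and the holomorphic maps to it are the families. It remains to divide by $G$.

\begin{theorem}\label{thm_moduli}
For all $g,n\ge0$, the space $\Pg$ is a Hausdorff analytic space, and $\Pi:\D\to\Pg$ is a holomorphic principal $G$-bundle.
It carries a family of marked branched projective structures whose fiber over $p$ is $p$.
Every family of marked branched projective structures of genus $g$ and degree $n$ is the pullback of this one by a unique holomorphic map.
\end{theorem}

\begin{proof}
Take $\theta:W\to G$ as in \eqref{eq_frame}. It is holomorphic, so $N=\theta^{-1}(1)$ is an analytic space.
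The action of $G$ is holomorphic, since a family in $\D$ multiplied by a holomorphic map to $G$ is a family.
So $G\times N\to W$ is an isomorphism, with inverse $d\mapsto(\theta(d),\nu(d))$, where $\nu(d)=\theta(d)^{-1}d$.

The map $\nu$ induces a homeomorphism $\Pi(W)\to N$, and this is a universal chart.
Indeed, $\nu$ sends the local lifts of a family in $\Pi(W)$ to holomorphic maps to $N$; conversely, a holomorphic map to $N$ is itself such a lift.
These charts give $\Pg$ its analytic structure, and $\Pi$ is trivial over each $\Pi(W)$.

Two points of $\Pg$ with different $\tau$ are separated by the projection to $\mathcal T_g$.
Two points with the same $\tau$ lie in a common $\Pi(W)$, since we can find three points of $\widetilde S$ on which both developing maps are injective.
As $\Pi(W)\cong N$ is open and Hausdorff, $\Pg$ is Hausdorff.

Finally, the holomorphic maps to $\Pg$ are exactly the families. By lemma \ref{lem_atlas}, the identity map gives the required universal family.
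\end{proof}

Together with proposition \ref{prop_chart}, this proves theorem \ref{thm_product}.

\section{Singular Points and Holonomy in Genus at Least Two}\label{sec_sing}

Let $\Sigma\subset\Rep$ be the set of representations whose image is abelian and has a fixed point in $\CP^1$.

\begin{theorem}\label{thm_singular}
If $g\ge2$, then $\Pg$ has pure dimension $6g-6+n$, and its singular locus is $\Hol^{-1}(\Sigma/G)$.
\end{theorem}

\begin{proof}
Let $p$ have holonomy representation $\rho$. Theorem \ref{thm_product} gives an isomorphism of germs
\begin{equation}\label{eq_germs}
(\Pg,p)\times(\C^3,0)\;\cong\;(\Rep,\rho)\times(\C^{n+e},0).
\end{equation}
A smooth factor adds the same number to the dimension of a germ and to that of its Zariski tangent space.
So $\dim_p\Pg=\dim_\rho\Rep+n+e-3$, and $p$ is singular if and only if $\rho$ is.
Here $e=0$, and we conclude by proposition \ref{prop_rep} below.
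\end{proof}

\begin{remark}
The isomorphism \eqref{eq_germs} and the resulting formula for $\dim_p\Pg$ hold in every genus.
The value $6g-6+n$ requires $g\ge2$, as in the abstract of \cite{Bil}: for instance, $\mathcal P_0(0)$ is a point.
\end{remark}

\subsection{Singular Points of the Representation Variety}

The following fact is classical; see \cite{Hub,Gol84}, and \cite{Sim} for the complete intersection argument. We include its proof.

\begin{proposition}\label{prop_rep}
If $g\ge2$, then $\Rep$ has pure dimension $6g-3$, and its singular locus is $\Sigma$.
\end{proposition}

\begin{proof}
We have $\Rep=\mu^{-1}(1)$, where $\mu:G^{2g}\to G$ sends $(\alpha_1,\beta_1,\dots,\alpha_g,\beta_g)$ to $\prod_i\alpha_i\beta_i\alpha_i^{-1}\beta_i^{-1}$.
Let $\rho\in\Rep$, and let $\kappa_i$ be the product of the first $i-1$ commutators.
Differentiating along $\alpha_i\exp(s\xi)$ and $\beta_i\exp(s\eta)$, for $\xi,\eta\in\mathfrak g$, gives
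\[
\operatorname{Im}d_\rho\mu=\sum_{i=1}^g\kappa_i\Bigl(\alpha_i(1-\beta_i)\,\mathfrak g+\alpha_i\beta_i(1-\alpha_i^{-1})\,\mathfrak g\Bigr).
\]
A vector $v$ is orthogonal to the term $i=1$, for the Killing form, if and only if $\beta_1$ fixes $\alpha_1^{-1}v$ and $\alpha_1$ fixes $\beta_1^{-1}\alpha_1^{-1}v$.
This means that $\alpha_1$ and $\beta_1$ fix $v$. In that case $\kappa_2$ fixes $v$, and we can repeat the argument with the next term.
So the orthogonal complement of the image is the space $\mathfrak g^\rho$ of invariant vectors, and
\begin{equation}\label{eq_rank}
\dim\ker d_\rho\mu=6g-3+\dim\mathfrak g^\rho .
\end{equation}

The stabilizers of nonzero vectors of $\mathfrak g$ are the conjugates of the groups $\{z\mapsto\lambda z\}$ and $\{z\mapsto z+\lambda\}$.
An abelian group of affine maps either consists of translations or fixes a point of $\C$.
Hence $\mathfrak g^\rho\ne0$ exactly when $\rho\in\Sigma$.
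In particular $\Sigma$ is a closed algebraic set, and $\Rep\setminus\Sigma$ is smooth of dimension $6g-3$.

These stabilizers have dimension one and are parametrized by the plane $\mathbb P(\mathfrak g)$, so $\dim\Sigma\le2g+2<6g-3$.
On the other hand, $\Rep$ is locally defined by three equations, so each of its components has dimension at least $6g-3$.
Thus $\Rep\setminus\Sigma$ is dense, and $\Rep$ has pure dimension $6g-3$.

We now use a standard consequence of the unmixedness theorem \cite[Chapter 18]{Eis}: if $k$ equations on a smooth variety define a set of codimension $k$, and have independent differentials on a dense subset of it, then they generate its ideal.
It shows that $\ker d_\rho\mu$ is the Zariski tangent space of the reduced space $\Rep$.
By \eqref{eq_rank}, its dimension exceeds $6g-3$ exactly on $\Sigma$.
\end{proof}

\subsection{The Holonomy Map}

Let $g\ge2$ and $p=\Pi(d)$, and suppose $\rho=\hol(d)\notin\Sigma$.
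Since $\hol$ is $G$-equivariant and $\Pi$ is a principal bundle, the differential of $\hol$ at $d$ induces a linear map
\[
d_p\Hol:\ T_p\Pg\longrightarrow T_\rho\Rep\,/\,T_\rho(G\cdot\rho).
\]
The target is the space usually written $H^1(\Gamma,\mathfrak g_\rho)$.

\begin{theorem}\label{thm_holonomy}
Let $g\ge2$.
\begin{itemize}
\item[(i)] The map $d_p\Hol$ is onto at every smooth point $p$ of $\Pg$.
\item[(ii)] Let $V\subset\Rep\setminus\Sigma$ be a $G$-invariant open set such that $q:V\to V/G$ is a holomorphic submersion onto a complex manifold. Then $\Hol$ is a holomorphic submersion over $V/G$.
\end{itemize}
\end{theorem}

\begin{proof}
In the charts of proposition \ref{prop_chart}, $\hol$ is a projection. So it is a submersion over $\Rep\setminus\Sigma$, which gives (i).
For (ii), write $\Hol\circ\,\Pi=q\circ\hol$.
The map $\Hol$ is holomorphic because $\Pi$ has local holomorphic sections, and it is a submersion because $q\circ\hol$ is one.
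\end{proof}

The nonelementary representations form such a set $V$; this is the classical manifold structure to which theorem \ref{thm_main}(ii) refers (see \cite{Hub,GKM}).
Theorem \ref{thm_main} is therefore proved.

\begin{remark}
In \cite[\S3.5]{Bil}, the submersion statement is extended to the set $\Hom^\star$ of nonabelian representations that preserve no pair of points of $\CP^1$, by proving that $d_p\Hol$ is onto there.
Since $\Hom^\star\cap\Sigma=\emptyset$, this is contained in (i).
We separate (i) from (ii) because $\Hom^\star$ is not open.
It contains every nonabelian representation by maps $z\mapsto\varepsilon_\gamma z+b_\gamma$ with $\varepsilon_\gamma=\pm1$.
Such a representation is the limit, as $s\to0$, of the representations $\zeta\mapsto\exp(sb_\gamma)\,\zeta^{\varepsilon_\gamma}$ written in the coordinate $z=(\zeta-1)/s$, and each of these preserves a pair of points.
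\end{remark}

\begin{thebibliography}{GKM00}

\bibitem[ACG11]{ACG} E. Arbarello, M. Cornalba and P. Griffiths, \emph{Geometry of Algebraic Curves, Volume II}, Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem[BG04]{BG} N. Bergeron and T. Gelander, A note on local rigidity, \emph{Geom. Dedicata} 107 (2004), 111--131.

\bibitem[Bil24]{Bil} G. Billon, Moduli spaces of marked branched projective structures on surfaces, \emph{J. \'Ec. polytech. Math.} 11 (2024), 1373--1410. References are to the preprint arXiv:2206.01419.

\bibitem[CDF14]{CDF} G. Calsamiglia, B. Deroin and S. Francaviglia, Branched projective structures with Fuchsian holonomy, \emph{Geom. Topol.} 18 (2014), 379--446.

\bibitem[Eis95]{Eis} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem[GKM00]{GKM} D. Gallo, M. Kapovich and A. Marden, The monodromy groups of Schwarzian equations on closed Riemann surfaces, \emph{Ann. of Math.} 151 (2000), 625--704.

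\bibitem[Gol84]{Gol84} W. Goldman, The symplectic nature of fundamental groups of surfaces, \emph{Adv. Math.} 54 (1984), 200--225.

\bibitem[Gol88]{Gol88} W. Goldman, Geometric structures on manifolds and varieties of representations, \emph{Contemp. Math.} 74 (1988), 169--198.

\bibitem[Gro61]{Gro} A. Grothendieck, Techniques de construction en g\'eom\'etrie analytique, I--X, \emph{S\'eminaire Henri Cartan} 13 (1960--61).

\bibitem[Hej75]{Hej} D. Hejhal, Monodromy groups and linearly polymorphic functions, \emph{Acta Math.} 135 (1975), 1--55.

\bibitem[Hub81]{Hub} J. Hubbard, The monodromy of projective structures, in \emph{Riemann Surfaces and Related Topics}, Ann. of Math. Stud. 97, Princeton, 1981, 257--275.

\bibitem[LeF21]{LeF} T. Le Fils, Holonomy of complex projective structures on surfaces with prescribed branch data, arXiv:2103.11451.

\bibitem[Lev60]{Lev} N. Levinson, A canonical form for an analytic function of several variables at a critical point, \emph{Bull. Amer. Math. Soc.} 66 (1960), 68--69.

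\bibitem[Man72]{Man} R. Mandelbaum, Branched structures on Riemann surfaces, \emph{Trans. Amer. Math. Soc.} 163 (1972), 261--275.

\bibitem[Sim94]{Sim} C. Simpson, Moduli of representations of the fundamental group of a smooth projective variety II, \emph{Publ. Math. IH\'ES} 80 (1994), 5--79.

\end{thebibliography}

\end{document}
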